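\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\action}{\curvearrowright}

\begin{document}

\title{\bf On the bounded cohomology of dense subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The continuous bounded cohomology of a locally compact group provides characteristic classes, with norms, for representations of discrete groups. We prove that a dense representation loses none of this information: for every second countable locally compact target, the pullback is a split isometric injection, in all degrees and for all coefficient modules. In particular, so is the map that forgets the topology. This was known for discrete targets, by a recent theorem of Monod and Zhou, and for particular classes of low degree. The main new tool is an integration along the cosets of a commensurated subgroup, with values in the functions on its Furstenberg boundary. As an application, the bounded volume class is a complete invariant of dense representations in real hyperbolic space of any dimension $n\geq3$.
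\end{abstract}

\tableofcontents

\section{Introduction}

The {\bf continuous bounded cohomology} $H_{cb}(G,V)$ of a locally compact group $G$ is the source of the bounded Euler, K\"ahler, Borel and volume classes. Each class has a seminorm, and each representation $\rho:\Lambda\to G$ of an abstract group pulls it back to the {\bf bounded cohomology} $H_b(\Lambda,V)$. Rigidity arguments often depend on knowing that the pullback is nonzero, or that it keeps its seminorm. For the inclusion of a lattice both facts follow by integrating over the quotient \cite{monod}. A {\bf dense} subgroup has no such quotient, and this leaves a basic problem:

\begin{quote}
Is $\rho^*:H^n_{cb}(G,V)\to H^n_b(\Lambda,V)$ injective whenever $\rho$ has dense image? In particular, writing $G^\delta$ for $G$ with the discrete topology, is the {\bf forgetful map} $j_G:H^n_{cb}(G,V)\to H^n_b(G^\delta,V)$ injective?
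\end{quote}

In ordinary cohomology the answer to both questions is negative. Semisimple Lie groups contain dense free subgroups, and Example \ref{ex:heisenberg} shows that the forgetful map can have a kernel. In bounded cohomology the evidence came from low degrees. In degree two, the bounded K\"ahler class of a Zariski dense representation in $SU(p,q)$, $p\neq q$, is nonzero and determines the representation \cite{bi}. In degree three, J. Farre used the theory of Kleinian groups to prove the following.

\begin{theorem}[\cite{farre}]
If $\rho:\Lambda\to PSL_m(\mathbb C)$ has dense image, then the pullback of the bounded Borel class to $H^3_b(\Lambda,\R)$ is nonzero and has maximal seminorm.
\end{theorem}

In higher degrees, until recently, it was not even known whether free groups have any bounded cohomology. N. Monod and Z. Zhou have shown that they do, by solving the above problem for discrete targets. Let us call a linear map between seminormed spaces {\bf split} if it is non-expanding and has a non-expanding linear left inverse. A split map is injective and preserves the seminorm.

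\begin{theorem}[\cite{mz}, Theorem 3.1]\label{thm:mz}
If $\Lambda\to Q$ is a surjective homomorphism of discrete groups and $V$ is a dual Banach $Q$-module, then $H^n_b(Q,V)\to H^n_b(\Lambda,V)$ is split for every $n$.
\end{theorem}

They construct a multiplicative section of $\Lambda\to Q$ with values in the means on $\Lambda$. When the target has a topology, averaging against such a section gives cochains with no evident continuity or measurability. For a semisimple Lie group one can get around this by restricting to a lattice. A totally disconnected group may have no lattices, and a different argument is needed.

This paper solves the problem for all second countable locally compact groups. The proof has three ingredients:
\begin{enumerate}[a)]
\item If $N$ is a commensurated subgroup of $\Lambda$, the bounded cohomology of the action $\Lambda\action\Lambda/N$ is that of $\Lambda$ with coefficients in $C(\partial N)$, where $\partial N$ is the Furstenberg boundary (Theorem \ref{thm:hecke}). This settles the totally disconnected case;
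\item If $\rho:\Lambda\to G$ has dense image, there is a non-expanding map $\sigma^*:H_b(\Lambda,V)\to H_b(G^\delta,V)$ with $\sigma^*\rho^*=j_G$ (Proposition \ref{prop:dense});
\item The forgetful map $j_G$ is always split (Theorem \ref{thm:forget}).
\end{enumerate}

Point a) is the main new step, point b) is an adaptation of the argument of \cite{mz}, and point c) combines them with the structure theory of locally compact groups. They lead to a characterization. Recall that a closed subgroup $H\subset G$ is {\bf co-amenable} if $L^\infty(G/H)$ has a $G$-invariant mean. This holds when $H=G$, and when $H$ has finite covolume.

\begin{theorem}\label{thm:main}
Let $G$ be a second countable locally compact group, $\Lambda$ any group, and $\rho:\Lambda\to G$ a homomorphism. The following are equivalent:
\begin{enumerate}[(i)]
\item the closure $H$ of $\rho(\Lambda)$ is co-amenable in $G$;
\item $\rho^*:H^n_{cb}(G,V)\to H^n_b(\Lambda,V)$ is split for every $n$ and every coefficient module $V$;
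\item $\rho^*:H^1_{cb}(G,V)\to H^1_b(\Lambda,V)$ is injective for every coefficient module $V$.
\end{enumerate}
In particular, (ii) holds whenever $\rho$ has dense image.
\end{theorem}

\begin{proof}
Assume (i) and write $\rho_0:\Lambda\to H$ for the corestriction. By b) we have $\sigma^*\rho_0^*=j_H$, which is split by c), so $\rho_0^*$ is split. The restriction $H^n_{cb}(G,V)\to H^n_{cb}(H,V)$ is split by Lemma \ref{lemma:standard}, and $\rho^*$ is the composition of these two maps. This gives (ii), which clearly implies (iii). That (iii) implies (i) is Proposition \ref{prop:converse}.
\end{proof}

The theorem also applies to a continuous homomorphism $G'\to G$ of second countable locally compact groups, since the pullback to $H_b(G'^\delta,V)$ factors through $H_{cb}(G',V)$. Thus the inflation along any quotient by a closed normal subgroup is split.

As a geometric application, consider the volume class $\vol_n$ of the group $\Isom^+(\HH^n)$. Its seminorm is $v_n$, the maximal volume of a geodesic $n$-simplex.

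\begin{theorem}\label{thm:volume}
Let $n\geq3$ and let $\rho,\rho':\Lambda\to\Isom^+(\HH^n)$ be homomorphisms, with $\rho$ of dense image. Then $\|\rho^*\vol_n\|=v_n$, and either $\rho'$ is conjugate to $\rho$ in $\Isom^+(\HH^n)$ or
$$\|\rho^*\vol_n-\rho'^*\vol_n\|\geq v_n.$$
\end{theorem}

For $n=3$, the equality is due to Farre, who also obtained a uniform separation under an additional hypothesis on the pair $\rho,\rho'$ \cite{farre}. For $n\geq4$, the theorem gives explicit nonzero classes in $H^n_b(F_2,\R)$, one for each conjugacy class of dense representations of the free group of rank two.

One question is left open here. Point b) holds for every topological group, but in a) it is essential that the conjugates of $N$ are commensurable, and in c) this comes from the compactness of open subgroups. We do not know whether the forgetful map is injective for all Polish groups.

\medskip

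{\bf Organization.}
Section 2 recalls the background on bounded cohomology and proves the implication from (iii) to (i). Section 3 develops the integration along cosets and establishes a). Section 4, which does not depend on Section 3, proves b). Section 5 deduces c), and Section 6 proves Theorem \ref{thm:volume}.

\section{Bounded cohomology, coefficients and restriction}

We fix here the notation and collect the standard results that we use. Our reference is \cite{monod}. All Banach spaces are real.

\medskip

Given a group $\Lambda$, a {\bf module} is a Banach space $W$ with an action of $\Lambda$ by linear isometries. It is {\bf dual} if it is the dual of a module $W_*$. Given a $\Lambda$-set $X$, the bounded equivariant maps $f:X^{n+1}\to W$ form a complex, with differential
$$\delta f(x_0,\dots,x_{n+1})=\sum_{i=0}^{n+1}(-1)^i f(x_0,\dots,\widehat{x_i},\dots,x_{n+1}).$$
We write $H_b(\Lambda\action X,W)$ for its cohomology, with the seminorm induced by the supremum norm. The case $X=\Lambda$ defines $H_b(\Lambda,W)$.

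Now let $G$ be a second countable locally compact group. A {\bf coefficient module} is a dual module $V$ such that $V_*$ is separable and the action on $V_*$ is continuous. The orbit maps $G\to V$ are then weak-$*$ continuous. The norm-continuous cochains $G^{n+1}\to V$ form a subcomplex, whose cohomology is $H_{cb}(G,V)$, and its inclusion induces the forgetful map $j_G$.

Pullbacks are non-expanding, and we will often use two formal facts. A composition of split maps is split. If $\alpha,\beta$ are non-expanding and $\beta\alpha$ is split, then $\alpha$ is split.

\begin{lemma}[\cite{monod}, \S\S 7.4, 7.5, 8.6]\label{lemma:standard}
Let $G$ be a second countable locally compact group and $V$ a coefficient module.
\begin{enumerate}[a)]
\item If $K\subset G$ is a compact open subgroup, the pullback along $G\to G/K$ is an isometric isomorphism $H_b(G\action G/K,V)\cong H_{cb}(G,V)$.
\item If $N\subset G$ is a closed amenable normal subgroup, the inflation is an isometric isomorphism $H_{cb}(G/N,V^N)\cong H_{cb}(G,V)$.
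\item If $H\subset G$ is closed and co-amenable, the restriction $H_{cb}(G,V)\to H_{cb}(H,V)$ is split.
\end{enumerate}
\end{lemma}

The left inverse in c) is the transfer. The two cohomologies are computed isometrically by the $G$-invariant and the $H$-invariant elements of the dual modules $L^\infty_{w*}(G^{n+1},V)$. An $H$-invariant element $f$ is sent to the average of $gH\mapsto gf$ against the invariant mean.

The next example shows that boundedness cannot be dropped from our results.

\begin{example}\label{ex:heisenberg}
Let $G=\Z^2\times\Z_p$ with the product
$$(a,b,t)(a',b',t')=(a+a',\,b+b',\,t+t'+ab').$$
The function $ab'$ is a continuous, unbounded, inhomogeneous real $2$-cocycle. A continuous primitive would be additive on the compact subgroup $\Z_p$, hence zero there, and would descend to $\Z^2$. This is impossible, because coboundaries on $\Z^2$ are symmetric. On the other hand, if $\varphi:\Z_p\to\R$ is any additive map with $\varphi(1)=1$, then $-\varphi(t)$ is a primitive on $G^\delta$.
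\end{example}

We finish with the easy implication of Theorem \ref{thm:main}. It is the usual argument with Johnson's class, compare \cite{mp}.

\begin{proposition}\label{prop:converse}
If the closure $H$ of $\rho(\Lambda)$ is not co-amenable in $G$, then $\rho^*$ is not injective on $H^1_{cb}(G,V)$ for some coefficient module $V$.
\end{proposition}

\begin{proof}
Consider the algebra of bounded continuous functions on $G/H$ whose $G$-orbit map is norm-continuous. By \cite{eymard}, it has no invariant state. It is the directed union of its separable, closed, unital, invariant subalgebras, and states on these extend. By compactness of the state space, one such subalgebra $E$ has no invariant state. Put
$$V=(E/\R)^*=\{\mu\in E^*:\mu(1)=0\}.$$
Let $\epsilon\in E^*$ be the evaluation at the coset $H$, and let $m=\int\varphi(g)\,g\epsilon\,dg$, where $\varphi$ is a compactly supported continuous probability density on $G$. Then $c(g_0,g_1)=g_1m-g_0m$ is a bounded norm-continuous cocycle with values in $V$.

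Since $\Lambda$ fixes $\epsilon$, the pullback of $c$ is the coboundary of $\lambda\mapsto\rho(\lambda)(m-\epsilon)$. If $c$ were the coboundary of $g\mapsto gv$, with $v\in V$, then $m-v$ would be an invariant functional of total mass one. Its positive part, once normalized, would be an invariant state on $E$.
\end{proof}

\section{Integrating along the cosets of a commensurated subgroup}

This section proves point a) of the introduction, Theorem \ref{thm:hecke}, and with it the totally disconnected case of the main theorem. We want to push cochains forward along $\Lambda\to\Lambda/N$, although $N$ has no invariant mean. We enlarge the coefficients until an invariant mean exists, and then show that the enlargement has no effect on the invariant cochains of $\Lambda/N$. No countability is assumed for $\Lambda$.

\medskip

\begin{definition}
Let $N\subset\Lambda$ be a subgroup and $W$ a $\Lambda$-module. Let $N$ act on $\ell^\infty(N,W)$ by $(nF)(k)=nF(n^{-1}k)$. An {\bf $N$-mean} on $W$ is a non-expanding $N$-equivariant linear map $P:\ell^\infty(N,W)\to W$ that is the identity on constant functions.
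\end{definition}

\begin{example}\label{ex:amenable}
If $N$ is amenable as a discrete group and $W$ is dual, then weak-$*$ integration against a left invariant mean on $N$ is an $N$-mean on $W$.
\end{example}

The next lemma is classical in the situation of the example, see \cite{gromov,ivanov}. The method, fibrewise integration followed by a prism homotopy, also proves descent in differentiable cohomology \cite[\S6]{dhos}. There Fubini's Theorem is available, whereas here we must fix an order of integration.

\begin{lemma}\label{lemma:descent}
If $W$ has an $N$-mean, then the projection $\pi:\Lambda\to X=\Lambda/N$ induces an isometric isomorphism $\pi^*:H_b(\Lambda\action X,W)\to H_b(\Lambda,W)$.
\end{lemma}

\begin{proof}
Given a coset $x=gN$ and a bounded function $F:x\to W$, set
$$\int_xF=g\,P\big(k\mapsto g^{-1}F(gk)\big).$$
This does not depend on the representative $g$, because $P$ is equivariant. The operators $\int_x$ are non-expanding and fix the constants. For $h\in\Lambda$ they satisfy $\int_{hx}hF=h\int_xF$, where $(hF)(g)=hF(h^{-1}g)$.

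Let $f:\Lambda^{n+1}\to W$ be a bounded equivariant cochain. We extend it to mixed tuples, writing $f(g_0,\dots,g_{i-1},x_i,\dots,x_n)$ for the result of integrating first $g_n$ over $x_n$, then $g_{n-1}$ over $x_{n-1}$, and so on down to $g_i$. The extension is equivariant and bounded by $\|f\|$.

The $j$-th summand of $\delta f$ does not depend on the $j$-th variable, and this remains true after integrating the later variables. So the integration in the $j$-th variable, if there is one, can be omitted from that summand. It follows that the value of $\delta f$ on a mixed tuple is the alternating sum of the values of $f$ on its faces.

In particular, $If(x_0,\dots,x_n)=f(x_0,\dots,x_n)$ defines a non-expanding cochain map $I$, and $I\pi^*=\id$. Put
$$hf(g_0,\dots,g_{n-1})=\sum_{i=0}^{n-1}(-1)^if(g_0,\dots,g_i,\pi g_i,\dots,\pi g_{n-1}).$$
This is a bounded equivariant cochain, and the usual cancellation in a prism gives $\delta h+h\delta=\pi^*I-\id$. Thus $\pi^*$ and $I$ are mutually inverse in cohomology, and both are non-expanding.
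\end{proof}

A {\bf boundary} of a discrete group $N$ is a compact $N$-space that is minimal and strongly proximal. In particular it is {\bf proximal}: for any two points $z_1,z_2$ there is a net $n_i\in N$ such that $n_iz_1$ and $n_iz_2$ have the same limit. The {\bf Furstenberg boundary} $\partial N$ is the universal boundary. We need three of its properties.
\begin{enumerate}[(B1)]
\item The identity is the only continuous $N$-equivariant map $\partial N\to\partial N$ \cite[Ch.~II]{glasner}.
\item If $N'\subset N$ has finite index, then $\partial N$, with the restricted action, is the Furstenberg boundary of $N'$ \cite[Ch.~II]{glasner}, \cite{dg}.
\item The algebra $C(\partial N)$ is $N$-injective \cite{hamana,kk}. In particular, if it is contained equivariantly and unitally in a commutative $C^*$-algebra with an action of $N$, then there is an equivariant unital positive projection onto it.
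\end{enumerate}

A subgroup $N\subset\Lambda$ is {\bf commensurated} if $N_g=N\cap g^{-1}Ng$ has finite index in $N$ for every $g\in\Lambda$. The following is due to Dai and Glasner, and we include the short proof.

\begin{lemma}[\cite{dg}]\label{lemma:extend}
If $N$ is commensurated in $\Lambda$, then the action of $N$ on $\partial N$ extends to an action of $\Lambda$ by homeomorphisms.
\end{lemma}

\begin{proof}
Conjugation by $g$ is an isomorphism $N_g\to N_{g^{-1}}$. By (B2), the two actions $(n,z)\mapsto nz$ and $(n,z)\mapsto(gng^{-1})z$ of $N_g$ on $\partial N$ are both universal boundaries. Hence there is a homeomorphism $\alpha_g$ of $\partial N$ with
$$\alpha_g\circ n=(gng^{-1})\circ\alpha_g\qquad\text{for all }n\in N_g.$$
By (B1) and (B2), $\alpha_g$ is the only homeomorphism that satisfies this identity on some finite index subgroup of $N_g$. This uniqueness gives $\alpha_g\alpha_h=\alpha_{gh}$, and $\alpha_n=n$ for $n\in N$.
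\end{proof}

Given a dual $\Lambda$-module $V$, write $C(\partial N,V)$ for the bounded weak-$*$ continuous maps $F:\partial N\to V$. It is a $\Lambda$-module under $(gF)(z)=gF(g^{-1}z)$, and it contains $V$ as the constant maps. We identify it isometrically with the space of bounded operators $V_*\to C(\partial N)$.

\begin{lemma}\label{lemma:mean}
The module $C(\partial N,V)$ has an $N$-mean.
\end{lemma}

\begin{proof}
Applying (B3) to the constant functions in $\ell^\infty(N,C(\partial N))$ gives an $N$-mean $P_0$ on $C(\partial N)$. If $F$ is a bounded function from $N$ to the operators $V_*\to C(\partial N)$, define
$$(PF)(v)=P_0\big(k\mapsto F(k)(v)\big),\qquad v\in V_*.$$
Then $P$ is non-expanding and fixes the constants. For $n\in N$, the equivariance of $P_0$ gives $P(nF)(v)=n\big((PF)(n^{-1}v)\big)$, so $P$ is equivariant.
\end{proof}

We say that $N$ acts on $V$ {\bf through a compact group} if its action on $V_*$ is the composition of a homomorphism to a compact group $K$ with a continuous isometric action of $K$. This is always the case for $V=\R$.

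\begin{lemma}\label{lemma:constant}
Suppose that $N$ acts on $V$ through a compact group. If $F\in C(\partial N,V)$ is fixed by a finite index subgroup $N'\subset N$, then $F$ is constant.
\end{lemma}

\begin{proof}
Let $z_1,z_2\in\partial N$. By (B2) the action of $N'$ is proximal, so there is a net $n_i\in N'$ such that $n_iz_1$ and $n_iz_2$ converge to the same point $z$. Passing to a subnet, the images of the $n_i$ converge to some $k\in K$. Taking weak-$*$ limits in $F(n_iz_j)=n_iF(z_j)$ gives $F(z)=kF(z_j)$ for $j=1,2$. Therefore $F(z_1)=F(z_2)$.
\end{proof}

\begin{theorem}\label{thm:hecke}
Let $N$ be a commensurated subgroup of $\Lambda$, and let $V$ be a dual $\Lambda$-module on which $N$ acts through a compact group. Then the composition
$$H_b(\Lambda\action\Lambda/N,V)\xrightarrow{\ \pi^*\ }H_b(\Lambda,V)\longrightarrow H_b(\Lambda,C(\partial N,V))$$
is an isometric isomorphism. In particular, $\pi^*$ is split.
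\end{theorem}

\begin{proof}
Put $X=\Lambda/N$ and $W=C(\partial N,V)$, and let $f:X^{n+1}\to W$ be an equivariant cochain. Its value at a tuple is fixed by the stabilizer of that tuple. This stabilizer is a finite intersection of conjugates of $N$, so it contains a finite index subgroup of $N$. By Lemma \ref{lemma:constant}, $f$ takes values in $V$.

Thus the equivariant cochains on $X$ with values in $V$ and in $W$ form the same normed complex. The composition in the statement is therefore the map $H_b(\Lambda\action X,W)\to H_b(\Lambda,W)$. It is an isometric isomorphism by Lemmas \ref{lemma:descent} and \ref{lemma:mean}.
\end{proof}

\begin{corollary}\label{coro:td}
Let $G$ be a totally disconnected, second countable, locally compact group and $V$ a coefficient module. Let $\rho:\Lambda\to G$ have dense image, let $K\subset G$ be a compact open subgroup, and put $N=\rho^{-1}(K)$. Then $\rho^*$ is split, and it induces an isometric isomorphism
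$$H_{cb}(G,V)\cong H_b(\Lambda,C(\partial N,V)).$$
In particular, $j_G$ is split.
\end{corollary}

\begin{proof}
Any two compact open subgroups are commensurable, so $N$ is commensurated, and it acts on $V$ through $K$. By density, $\Lambda/N=G/K$.

A $\Lambda$-equivariant cochain $f$ on $G/K$ is $G$-equivariant. Indeed, given $g\in G$ and a tuple $x$, choose $\rho(\lambda_i)\to g$. Then $\lambda_ix=gx$ for large $i$, and $f(gx)=\rho(\lambda_i)f(x)$ converges weak-$*$ to $gf(x)$.

By Lemma \ref{lemma:standard} a) we get $H_b(\Lambda\action\Lambda/N,V)\cong H_{cb}(G,V)$ isometrically, and this identifies $\pi^*$ with $\rho^*$. Now apply Theorem \ref{thm:hecke}. For the last claim, take $\Lambda=G^\delta$ and any compact open subgroup, which exists by van Dantzig's Theorem.
\end{proof}

\section{Means concentrated at a point}

In this section $G$ is any Hausdorff topological group and $\rho:\Lambda\to G$ has dense image. We prove Proposition \ref{prop:dense}, which is point b) of the introduction. The argument is that of \cite[\S\S2--3]{mz}, with the means on a fibre of $\rho$ replaced by the means that converge to a point of $G$.

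\medskip

Write $\M(\Lambda)$ for the weak-$*$ compact convex set of means on $\Lambda$. The {\bf convolution}
$$(\mu*\nu)(f)=\int\Big(\int f(\lambda\lambda')\,d\nu(\lambda')\Big)d\mu(\lambda)$$
is associative, affine in each variable, and continuous in $\mu$. For $g\in G$, let
$$S_g=\{\mu\in\M(\Lambda):\mu(\rho^{-1}U)=1\text{ for every neighbourhood }U\text{ of }g\}.$$
This set is compact and convex. It is nonempty by density, since it contains every cluster point of a net of Dirac masses at elements $\lambda_i$ with $\rho(\lambda_i)\to g$.

We have $S_g*S_h\subset S_{gh}$. In fact, given a neighbourhood $U$ of $gh$, choose neighbourhoods $U_1$ of $g$ and $U_2$ of $h$ with $U_1U_2\subset U$. For $\nu\in S_h$, the inner integral of the indicator function of $\rho^{-1}U$ equals one for all $\lambda\in\rho^{-1}U_1$. In particular, $S_e$ is a semigroup.

The next lemma is a general fact about compact convex semigroups, see \cite{marrakchi,mz}.

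\begin{lemma}\label{lemma:idempotent}
There is $p\in S_e$ such that $p*p=p$ and $p*S_e*p=\{p\}$.
\end{lemma}

\begin{proof}
By Zorn's Lemma, $S_e$ has a minimal nonempty closed convex left ideal $L$. Given $\nu\in L$, the map $\mu\mapsto\mu*\nu$ is a continuous affine self-map of $L$, so it has a fixed point by the Markov--Kakutani Theorem. Its fixed points form a closed convex left ideal, which must be all of $L$. Thus $\mu*\nu=\mu$ for all $\mu,\nu\in L$. Any $p\in L$ works, since $S_e*p\subset L$.
\end{proof}

\begin{lemma}\label{lemma:section}
There is a map $\sigma:G\to\M(\Lambda)$ with $\sigma(g)\in S_g$ and $\sigma(g)*\sigma(h)=\sigma(gh)$.
\end{lemma}

\begin{proof}
Put $T_g=p*S_g*p\subset S_g$. These sets are nonempty, $T_g*T_h\subset T_{gh}$ and $T_e=\{p\}$. If $u,u'\in T_g$, choose $v\in T_{g^{-1}}$. Then
$$u=u*p=u*(v*u')=(u*v)*u'=p*u'=u'.$$
So $T_g$ has a single element, which we call $\sigma(g)$, and $\sigma$ is multiplicative.
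\end{proof}

Let $V$ be a dual $G$-module whose orbit maps are weak-$*$ continuous. We integrate bounded $V$-valued functions against means in the weak-$*$ sense. By the definition of $S_g$, every bounded weak-$*$ continuous map $\varphi:G\to V$ satisfies
\begin{equation}\label{eq:limit}
\int\varphi(\rho(\lambda))\,d\sigma(g)(\lambda)=\varphi(g).
\end{equation}

\begin{proposition}\label{prop:dense}
There is a non-expanding cochain map $\sigma^*$ from the bounded cochains of $\Lambda$ to those of $G^\delta$, with values in $V$, such that $\sigma^*\rho^*f=f$ for every continuous cochain $f$. In particular, $\sigma^*\rho^*=j_G$ in cohomology.
\end{proposition}

\begin{proof}
We pass to inhomogeneous cochains, by the isometry that evaluates a homogeneous cochain at $(e,\lambda_1,\lambda_1\lambda_2,\dots,\lambda_1\cdots\lambda_n)$. The differential is then the alternating sum of the operators
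\begin{align*}
d_0f(\lambda_1,\dots,\lambda_{n+1})&=\rho(\lambda_1)f(\lambda_2,\dots,\lambda_{n+1}),\\
d_if(\lambda_1,\dots,\lambda_{n+1})&=f(\lambda_1,\dots,\lambda_i\lambda_{i+1},\dots,\lambda_{n+1}),\qquad1\leq i\leq n,\\
d_{n+1}f(\lambda_1,\dots,\lambda_{n+1})&=f(\lambda_1,\dots,\lambda_n).
\end{align*}
Let $\sigma^*$ be the identity in degree zero, and in general, integrating the last variable first, let
$$\sigma^*f(g_1,\dots,g_n)=\int\cdots\int f(\lambda_1,\dots,\lambda_n)\,d\sigma(g_n)(\lambda_n)\cdots d\sigma(g_1)(\lambda_1).$$
This map is non-expanding. It commutes with $d_{n+1}$ because means fix the constants, and with $d_i$, $1\leq i\leq n$, because $\sigma(g_i)*\sigma(g_{i+1})=\sigma(g_ig_{i+1})$.

As for $d_0$, the operator $\rho(\lambda_1)$ is weak-$*$ continuous, so it commutes with the inner integrals. Writing $w=\sigma^*f(g_2,\dots,g_{n+1})$ and applying \eqref{eq:limit} to the orbit map of $w$, we get
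$$\sigma^*d_0f(g_1,\dots,g_{n+1})=\int\rho(\lambda_1)w\,d\sigma(g_1)(\lambda_1)=g_1w.$$
Finally, if $f$ is a continuous cochain on $G$, then $n$ applications of \eqref{eq:limit} give $\sigma^*\rho^*f=f$.
\end{proof}

When $G$ is discrete every cochain is continuous, and the proposition is Theorem \ref{thm:mz}.

\section{Forgetting the topology}

We now prove point c) of the introduction, which completes the proof of Theorem \ref{thm:main}. We show that the property passes up from co-amenable subgroups and from suitable quotients, and then reduce to the totally disconnected case. All topological groups in this section are second countable and locally compact.

\medskip

\begin{theorem}\label{thm:forget}
For every $G$ and every coefficient module $V$, the forgetful map $j_G:H_{cb}(G,V)\to H_b(G^\delta,V)$ is split.
\end{theorem}

Until the end of the proof, call $G$ {\bf good} if $j_G$ is split for every coefficient module. Totally disconnected groups are good by Corollary \ref{coro:td}.

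\begin{lemma}\label{lemma:subgroup}
If $G$ has a closed co-amenable subgroup $H$ that is good, then $G$ is good.
\end{lemma}

\begin{proof}
Write $r$ and $r^\delta$ for the restrictions from $G$ to $H$ and from $G^\delta$ to $H^\delta$. Then $r^\delta j_G=j_Hr$, which is split by hypothesis and Lemma \ref{lemma:standard} c). Hence $j_G$ is split.
\end{proof}

\begin{lemma}\label{lemma:quotient}
Let $N\subset G$ be a closed normal subgroup that is either compact or solvable. If $Q=G/N$ is good, then $G$ is good.
\end{lemma}

\begin{proof}
The space $V^N$ is a coefficient module for $Q$. Consider the inflations
$$q:H_{cb}(Q,V^N)\to H_{cb}(G,V),\qquad q^\delta:H_b(Q^\delta,V^N)\to H_b(G^\delta,V).$$
They satisfy $j_Gq=q^\delta j_Q$, and $q$ is an isometric isomorphism by Lemma \ref{lemma:standard} b). So it is enough to show that $q^\delta$ is split.

If $N$ is solvable, it is amenable as a discrete group. The $G$-equivariant cochains on $G/N$ take values in $V^N$, so $q^\delta$ is an isometric isomorphism by Example \ref{ex:amenable} and Lemma \ref{lemma:descent}.

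If $N$ is compact, we factor $q^\delta$ through $H_b(G^\delta,V^N)$. The first factor is split by Proposition \ref{prop:dense}, applied to $G^\delta\to Q^\delta$. The second is split because averaging over $N$ is a non-expanding projection $V\to V^N$. This projection is $G$-equivariant, since the normalized Haar measure of $N$ is invariant under conjugation.
\end{proof}

The remaining reduction follows the structure argument of \cite[\S3.3]{bm}. We divide only by compact and solvable subgroups, so that Lemma \ref{lemma:quotient} applies.

\begin{proof}[Proof of Theorem \ref{thm:forget}]
Let $G^\circ$ be the identity component. By the solution of Hilbert's fifth problem \cite{mzippin}, $G^\circ$ has a largest compact normal subgroup, and the quotient is a Lie group. This subgroup is characteristic in $G^\circ$, hence normal in $G$. By Lemma \ref{lemma:quotient} we may assume that $G^\circ$ is a Lie group.

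The preimage in $G^\circ$ of the centre of its maximal semisimple quotient is closed, solvable and characteristic. Dividing by it and using Lemma \ref{lemma:quotient} again, we may assume that $S=G^\circ$ is semisimple with trivial centre, or trivial.

Conjugation gives a continuous homomorphism $G\to\operatorname{Aut}(S)$, with kernel the centralizer $D$ of $S$. The inner automorphisms form an open subgroup of finite index in $\operatorname{Aut}(S)$, isomorphic to $S$. Their preimage $G_1$ is therefore open of finite index in $G$, and it is the topological direct product $S\times D$. The group $D\cong G_1/G^\circ$ is totally disconnected.

By Borel's Theorem \cite{borel}, $S$ contains a cocompact lattice $\Gamma$. Then $\Gamma\times D$ is a closed totally disconnected subgroup of $G$ with finite covolume. It is good and co-amenable, so $G$ is good by Lemma \ref{lemma:subgroup}.
\end{proof}

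\section{Volume classes of dense representations}

This last section applies Theorem \ref{thm:main} to $G=\Isom^+(\HH^n)$, $n\geq3$, and proves Theorem \ref{thm:volume}. As in \cite{farre}, we separate two representations by restricting to a subgroup on which one of them is dense and the other has vanishing volume class.

\medskip

Given $o\in\HH^n$, the signed volume of the geodesic simplex with vertices $g_0o,\dots,g_no$ is a continuous bounded cocycle. Its class $\vol_n\in H^n_{cb}(G,\R)$ does not depend on $o$, and it changes sign under conjugation by an orientation reversing isometry. By the theorem of Gromov and Thurston, $\|\vol_n\|=v_n$, see \cite{gromov,bbi}. Theorem \ref{thm:main} then gives
\begin{equation}\label{eq:maximal}
\|\rho^*\vol_n\|=v_n\qquad\text{whenever $\rho$ has dense image.}
\end{equation}

\begin{lemma}\label{lemma:vanishing}
Let $\rho':\Lambda\to G$ be a homomorphism. Then $\rho'^*\vol_n=0$ in each of these cases:
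\begin{enumerate}[a)]
\item $\rho'(\Lambda)$ preserves a nonempty proper totally geodesic subspace of $\HH^n$;
\item $\rho'(\Lambda)$ has a finite orbit in $\partial\HH^n$;
\item $\rho'(\Lambda)$ is a Schottky group.
\end{enumerate}
\end{lemma}

\begin{proof}
In case a), choose $o$ in the subspace, and the cocycle vanishes. In case b), the closure of the image is amenable, so its real continuous bounded cohomology is zero in positive degrees.

In case c), write $\Gamma=\rho'(\Lambda)$. The manifold $\Gamma\backslash\HH^n$ is connected and noncompact, so the volume form has a $\Gamma$-invariant primitive $\theta$ on $\HH^n$. The convex hull of the limit set is cocompact, so $\theta$ is bounded on it. Choose $o$ in this hull. Integrating $\theta$ over the geodesic $(n-1)$-simplices with vertices in $\Gamma o$ gives an invariant primitive of the volume cocycle. It is bounded, because geodesic simplices of dimension $n-1\geq2$ have bounded volume.
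\end{proof}

We will use that there is a nonempty open set $\Omega\subset G\times G$ consisting of pairs that generate dense subgroups. Indeed, two elements near the identity generate a dense subgroup whenever their logarithms generate the Lie algebra \cite[Theorem 2.1]{bg}. This is an open condition, and a semisimple Lie algebra can be generated by two elements.

\begin{lemma}\label{lemma:schottky}
Let $\rho,\rho':\Lambda\to G$ be homomorphisms such that $\rho$ has dense image and $\rho'(\Lambda)$ has no finite orbit in $\partial\HH^n$. Suppose that there is a sequence $\lambda_k\in\Lambda$ with $\rho(\lambda_k)\to e$ and $\rho'(\lambda_k)\to\infty$. Then there is a homomorphism $\phi:F_2\to\Lambda$ such that $\rho\phi$ has dense image and the image of $\rho'\phi$ is a Schottky group.
\end{lemma}

\begin{proof}
Let $\Lambda$ act on $\partial\HH^n$ through $\rho'$. After passing to a subsequence, there are points $\xi,\eta$, possibly equal, such that $\lambda_k\to\xi$ uniformly on compact subsets of $\partial\HH^n\setminus\{\eta\}$. By density, choose $\gamma_1,\gamma_2\in\Lambda$ with $(\rho(\gamma_1),\rho(\gamma_2))\in\Omega$.

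Next choose $a_1,b_1,a_2,b_2\in\Lambda$, in this order, such that
$$a_1\xi,\ b_1\eta,\ a_2\xi,\ b_2\eta\ \text{ are distinct},\qquad\gamma_ib_i\xi\neq a_i\eta\quad(i=1,2).$$
At each step we must avoid finitely many cosets of the stabilizers of $\xi$ and $\eta$. This is possible because these stabilizers have infinite index, and a group is not a finite union of cosets of subgroups of infinite index, by B. H. Neumann's Lemma. Put
$$h_{i,k}=(a_i\lambda_ka_i^{-1})\,\gamma_i\,(b_i\lambda_kb_i^{-1}).$$
Then $\rho(h_{i,k})\to\rho(\gamma_i)$, while $h_{i,k}\to a_i\xi$ uniformly on compact subsets of $\partial\HH^n\setminus\{b_i\eta\}$.

Fix four disjoint closed round balls centred at the points $a_i\xi$ and $b_i\eta$. For large $k$, the element $h_{i,k}$ maps the complement of the interior of the ball at $b_i\eta$ into the interior of the ball at $a_i\xi$. So $\rho'(h_{1,k})$ and $\rho'(h_{2,k})$ generate a Schottky group. Also $(\rho(h_{1,k}),\rho(h_{2,k}))\in\Omega$ for large $k$. Let $\phi$ send the generators of $F_2$ to $h_{1,k}$ and $h_{2,k}$.
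\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
The first claim is \eqref{eq:maximal}. It also gives the inequality when $\rho'^*\vol_n=0$, so we may assume that $\rho'$ satisfies neither a) nor b) of Lemma \ref{lemma:vanishing}.

Suppose first that there is a sequence $\lambda_k$ as in Lemma \ref{lemma:schottky}, and take $\phi$ as given there. By Lemma \ref{lemma:vanishing} c) and \eqref{eq:maximal},
$$\|\rho^*\vol_n-\rho'^*\vol_n\|\geq\|(\rho\phi)^*\vol_n-(\rho'\phi)^*\vol_n\|=v_n.$$

Suppose now that there is no such sequence, and let $L\subset G\times G$ be the closure of the image of $(\rho,\rho')$. We claim that the first projection $L\to G$ is proper. Otherwise there would be $\mu_k\in\Lambda$ with $\rho(\mu_k)$ convergent and $\rho'(\mu_k)\to\infty$. After passing to a sparse subsequence, the elements $\lambda_k=\mu_k^{-1}\mu_{k+1}$ would contradict our assumption.

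The projection is thus surjective, and its kernel is $\{e\}\times C$ for a compact subgroup $C$ normalized by $\rho'(\Lambda)$. If $C$ were nontrivial, its fixed set would be a nonempty proper totally geodesic subspace preserved by $\rho'(\Lambda)$, which we have excluded. So $L$ is the graph of a continuous homomorphism $\psi:G\to G$, and $\rho'=\psi\rho$.

Since $G$ is simple and $\rho'$ is nontrivial, $\psi$ is an automorphism, and hence it is the conjugation by an isometry of $\HH^n$. If this isometry preserves the orientation, then $\rho'$ is conjugate to $\rho$ in $G$. If it reverses the orientation, then $\rho'^*\vol_n=-\rho^*\vol_n$, and the distance between the two classes is $2v_n$.
\end{proof}

\end{document}
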